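\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Partial synchronization for all times]{Partial synchronization for all times in the finite Kuramoto model with super-polynomially small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kuramoto model, partial locking, uniform-in-time estimate, Ott--Antonsen equation, large sieve}

\begin{document}

\begin{abstract}
We study $N$ Kuramoto oscillators whose phases receive independent perturbations at integer times. The perturbations may be as small as $\exp(-N^a)$, where $a>0$ is an absolute constant. For Lorentzian frequencies and every supercritical coupling, we prove that the order parameter is within $O(N^{-2a})$ of Kuramoto's value in time average, from every initial configuration and over an infinite time horizon. For a wider class of frequency laws, including the Gaussian, we show that the Ott--Antonsen closure holds in time average on every window of a suitable polynomial length, however late it starts. Noise is used only to leave unstable configurations. The cancellation among drifting oscillators comes from a deterministic inequality valid for arbitrary phases.
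\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to justify Kuramoto's formula for the coherence of a partially synchronized population when time tends to infinity before the number of oscillators does. The Kuramoto model \cite{Ku} is
\begin{equation}\label{km}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N,
\end{equation}
and its order parameter is
\[
Z(t):=\frac1N\sum_{j=1}^Ne^{i\theta_j(t)},\qquad r(t):=|Z(t)|.
\]
When the frequencies follow the Lorentzian density $g_0(\omega)=1/(\pi(1+\omega^2))$, the critical coupling is $2$, and for $K>2$ Kuramoto's self-consistency argument predicts the value
\[
r_K:=\sqrt{1-2/K}.
\]
A problem of Kopell, recorded by Strogatz \cite{St}, asks for a proof of this prediction at large finite $N$. For most frequencies and initial phases, $r(t)$ should stay within $O(N^{-1/2})$ of Kuramoto's value for a large fraction of the time.

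The continuum model is well understood in this regime. Ott and Antonsen \cite{OA1,OA2} reduced the Lorentzian case to an ordinary differential equation, and Dietert, Fernandez and G\'erard-Varet \cite{DFG} proved local asymptotic stability of partially locked states. However, the standard mean-field estimate \cite{La} deteriorates exponentially in time, so it transfers these results to \eqref{km} only up to times of order $\log N$; see the review \cite{DF}. Longer times have been reached with noise of fixed strength: order $N$ for identical oscillators \cite{BGP}, and order $\sqrt N$ for weak disorder \cite{LP}. Those arguments rely on the dissipation supplied by the noise. A formal description of the noiseless finite-size fluctuations is given in \cite{OG}.

We consider noise which can be far too weak to act as dissipation. The phases obey \eqref{km} between integer times, and
\begin{equation}\label{kick}
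\theta_j(n)=\theta_j(n-)+\xi_{j,n},\qquad n=0,1,2,\dots,
\end{equation}
where the initial configuration $\theta(0-)$ is arbitrary. The basic example has independent kicks $\xi_{j,n}$, uniform on $[-\epsilon,\epsilon]$, with
\[
\exp(-N^a)\le\epsilon\le N^{-1/4},\qquad a:=10^{-5}.
\]
At the lower end of this range, the sum of all kicks received in any polynomial time is smaller than every negative power of $N$.

We obtain two results. First, for every $K>0$ and every frequency density bounded by a multiple of $g_0$, the order parameter satisfies the Ott--Antonsen closure in time average, uniformly in the starting configuration and the starting time (Theorem \ref{T1}). Second, for Lorentzian frequencies and every $K>2$, we prove that
\begin{equation}\label{main}
\limsup_{T\to\infty}\frac1T\int_0^T|r(t)-r_K|\,dt\le CN^{-2a}\qquad\mbox{almost surely},
\end{equation}
for every initial configuration. The same bound holds in expectation on every time interval of length at least $N^{1/100}$ (Theorem \ref{T2}).

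This establishes Kuramoto's prediction over an infinite horizon, throughout the supercritical range, for perturbations smaller than any power of $N$. It falls short of Kopell's original problem in two respects: the noise is not zero, and the exponent $2a$ is far from $1/2$. We have not optimized $a$. Some perturbation is necessary if \eqref{main} is to hold for all initial configurations; see Remark \ref{R2}.

The plan is as follows. Section 2 fixes the assumptions and recalls the M\"obius form of the dynamics. Section 3 contains three deterministic estimates for oscillators driven by a prescribed field. In Section 4, we combine them with a covering argument to treat the self-generated field. In Section 5, we show that the system cannot linger near incoherence, and we prove \eqref{main}.

\section{Preliminaries}
In this section, we state our assumptions and collect elementary facts on a single driven oscillator.

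\subsection{Assumptions and parameters}
Let $g$ be a probability density with distribution function $G$, and let $G_N$ be the empirical distribution function of $\omega_1,\dots,\omega_N$. We set $\eta:=N^{-1/4}$ and assume:
\begin{itemize}
\item[(A1)] $g\le C_g\,g_0$ for some constant $C_g$.
\item[(A2)] $\sup_x|G_N(x)-G(x)|\le\eta$.
\item[(A3)] The $\xi_{j,n}$ are independent, $|\xi_{j,n}|\le\eta$, and each has a density bounded by $\exp(N^a)$.
\end{itemize}
The frequencies are fixed, and all probabilities refer to the kicks. Condition (A2) holds for equally spaced quantiles of $g$. For an independent sample from $g$, it holds with probability at least $1-2e^{-2\sqrt N}$, by the inequality $\bbp(\sup|G_N-G|>x)\le2e^{-2Nx^2}$ of \cite{Ma}.

Constants $C$ depend only on $K$ and $C_g$, and $N$ is always large in terms of these two numbers. We use the integers
\[
L:=\lceil N^{2a}\rceil,\qquad\tau:=L^{100}.
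\]
For large $N$, they satisfy
\begin{equation}\label{par}
\tau\le N^{1/100},\qquad\eta\le\tau^{-19}.
\end{equation}

\subsection{The M\"obius form of the dynamics}
By a \emph{field} we mean a measurable function $H:[0,\tau]\to\mathbb C$ with $|H|\le K$. Equation \eqref{km} reads
\begin{equation}\label{drv}
\dot\theta=\omega+\im(He^{-i\theta})
\end{equation}
with $\omega=\omega_j$ and $H=KZ$. As in \cite{WS,MMS}, the variable $w=e^{i\theta}$ solves
\begin{equation}\label{ric}
\dot w=i\omega w+\tfrac12(H-\overline Hw^2).
\end{equation}
We consider \eqref{ric} for $|w|\le1$ and $\im\omega\ge0$, and denote its flow from time $s$ to time $t\ge s$ by $M^\omega_{s,t}$. Since
\begin{equation}\label{mod}
\frac d{dt}(1-|w|^2)=2(\im\omega)|w|^2-\re(\overline Hw)(1-|w|^2),
\end{equation}
the flow preserves the closed disc, and it is an automorphism of the disc for real $\omega$. Thus $M^\omega_{s,t}(0)$ and $(M^\omega_{s,t})'(0)$ are holomorphic in the upper half-plane, continuous up to $\bbr$, and bounded by one. The density $g_0$ is the Poisson kernel at $i$. Hence, as in \cite{OA1}, integrating either function against $g_0$ gives its value at $\omega=i$.

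\begin{lemma}\label{Li}
For every field and $s\le t$, we have
\[
|M^i_{s,t}(0)|^2\le\frac K{K+2},\qquad|(M^i_{s,t})'(0)|\le e^{-(t-s)}.
\]
\end{lemma}
\begin{proof}
Put $w=M^i_{s,t}(0)$ and $v=(M^i_{s,t})'(0)$. By \eqref{mod}, $\frac d{dt}|w|^2\le-2|w|^2+K(1-|w|^2)$, which gives the first bound. Since $\dot v=-(1+\overline Hw)v$, we also have
\[
\frac d{dt}\log\frac{|v|}{1-|w|^2}=-1-\frac{2|w|^2}{1-|w|^2}\le-1,
\]
which gives the second.
\end{proof}

Given a field and kicks, let $P^j_{s,t}$ be the flow of \eqref{ric} with $\omega=\omega_j$, with the rotation $w\mapsto e^{i\xi_{j,n}}w$ inserted at each integer $n\in(s,t]$. This is again an automorphism of the disc. We write
\[
P^j_t:=P^j_{0,t},\qquad z_j(t):=P^j_t(0),\qquad\ell_j(t):=-\log(1-|z_j(t)|^2).
\]
By \eqref{mod}, $\ell_j$ is $K$-Lipschitz, and $\ell_j(0)=0$. It measures how far the $j$-th oscillator has forgotten its initial phase, because
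\begin{equation}\label{var}
\frac1{2\pi}\int_0^{2\pi}|P^j_t(e^{i\alpha})-z_j(t)|^2\,d\alpha=1-|z_j(t)|^2=e^{-\ell_j(t)}.
\end{equation}

\section{Deterministic estimates for a prescribed field}
In this section, we assume (A1) and (A2). The field is arbitrary, and the kicks are arbitrary numbers in $[-\eta,\eta]$. All estimates are uniform in both.

\subsection{A sampling estimate}
The maps $M^\omega_{s,t}$ can depend on $\omega$ with exponentially large derivative. Their total variation is nevertheless polynomially bounded, because lifted phases increase with the frequency.

Set $R:=\tau^9$. If $h$ is continuous, $|h|\le1$, and $h$ has total variation $V$ on $[-R,R]$, then integration by parts and (A1)--(A2) give
\begin{equation}\label{kok}
\Big|\frac1N\sum_jh(\omega_j)-\int_\bbr hg\,d\omega\Big|\le V\eta+C\tau^{-9}.
\end{equation}

\begin{lemma}\label{Ls}
Fix $0\le s\le t\le\tau$. Let $(f(\omega),f_j)$ be either $(M^\omega_{s,t}(0),P^j_{s,t}(0))$ or $((M^\omega_{s,t})'(0),(P^j_{s,t})'(0))$. Then $f$ has total variation at most $C\tau^{10}$ on $[-R,R]$, and
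\[
\frac1N\sum_j|f_j-f(\omega_j)|\le C\tau^{-9},\qquad
\Big|\frac1N\sum_jf_j-\int_\bbr fg\,d\omega\Big|\le C\tau^{-9}.
\]
\end{lemma}
\begin{proof}
Let $\vartheta^\omega(\cdot\,;\alpha)$ be the real-valued solution of \eqref{drv} equal to $\alpha$ at time $s$. Let $\vartheta_j(\cdot\,;\alpha)$ be the corresponding kicked solution with frequency $\omega_j$. Cauchy's formula gives
\begin{equation}\label{cau}
f(\omega)=\frac1{2\pi}\int_0^{2\pi}e^{i\vartheta^\omega(t;\alpha)}e^{-ik\alpha}\,d\alpha
\end{equation}
with $k=0$ or $k=1$, and the same formula holds for $f_j$ with $\vartheta_j$. By comparison, $\vartheta^\omega(t;\alpha)$ is nondecreasing in $\omega$. It differs from $\alpha+\omega(t-s)$ by at most $K\tau$, so its total increase on $[-R-1,R+1]$ is at most $C\tau^{10}$. This proves the variation bound.

Next, we smooth out the kicks. Put $\widehat\vartheta=\vartheta_j$ before the first integer exceeding $s$, and
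\[
\widehat\vartheta(u):=\vartheta_j(u)-(n+1-u)\xi_{j,n}\qquad\mbox{for }u\in[n,n+1),\quad n>s.
\]
Then $\widehat\vartheta$ is continuous, $|\widehat\vartheta-\vartheta_j|\le\eta$, and $\widehat\vartheta$ solves \eqref{drv} with $\omega=\omega_j$ up to an error at most $\eta':=(1+K)\eta$. It therefore lies between $\vartheta^{\omega_j-\eta'}$ and $\vartheta^{\omega_j+\eta'}$, and so
\[
|\vartheta_j-\vartheta^{\omega_j}|\le\eta+\vartheta^{\omega_j+\eta'}-\vartheta^{\omega_j-\eta'}.
\]
By (A1)--(A2), each real number belongs to at most $CN\eta$ of the intervals $[\omega_j-\eta',\omega_j+\eta']$. Summing and using \eqref{cau}, we find
\[
\frac1N\sum_{|\omega_j|\le R}|f_j-f(\omega_j)|\le C\eta\tau^{10}\le C\tau^{-9}.
\]
The other indices form a fraction at most $C\tau^{-9}$. The last assertion now follows from \eqref{kok}.
\end{proof}

\subsection{Contraction is rarely undone}
We next show that $\ell_j$ is almost nondecreasing for most $j$. The use of a fractional power below is the classical device from the proof of Kolmogorov's theorem on conjugate functions.

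\begin{lemma}\label{Lm}
For all but at most $CN/\tau$ indices $j$, we have
\begin{equation}\label{mono}
\ell_j(t)\ge\ell_j(s)-L\qquad\mbox{for all }0\le s\le t\le\tau.
\end{equation}
\end{lemma}
\begin{proof}
First fix integers $s<t$. Set $p_j:=(P^j_{s,t})^{-1}(0)$ and $q_j:=\overline{p_j}\,z_j(s)$. The usual identity for disc automorphisms gives
\[
1-|z_j(t)|^2=\frac{(1-|p_j|^2)(1-|z_j(s)|^2)}{|1-q_j|^2},
\]
and hence
\begin{equation}\label{add}
\ell_j(t)\ge\ell_j(s)+2\log|1-q_j|.
\end{equation}

For real $\omega$, let $q(\omega):=\overline{(M^\omega_{s,t})^{-1}(0)}\,M^\omega_{0,s}(0)$. If $w$ solves \eqref{ric}, then $u\mapsto\overline{w(t-u)}$ solves \eqref{ric} with the same real $\omega$ and the field $-\overline{H(t-u)}$. Thus the first factor of $q$ is the image of $0$ under a forward flow. The same holds for $\overline{p_j}$, with the kicks taken in reverse order. Lemma \ref{Ls} therefore applies to both factors. It shows that $q$ has variation at most $C\tau^{10}$ on $[-R,R]$, and that
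\[
\frac1N\sum_j|q_j-q(\omega_j)|\le C\tau^{-9}.
\]
Moreover, $q$ extends holomorphically to the upper half-plane with $|q|<1$, and $|q(i)|^2\le K/(K+2)$ by Lemma \ref{Li}.

Since $\re(1-q)>0$, the harmonic function $\re(1-q)^{-1/2}$ is at least $|1-q|^{-1/2}/\sqrt2$. A positive harmonic function dominates the Poisson integral of its boundary values. Therefore
\begin{equation}\label{half}
\int_\bbr|1-q|^{-1/2}g\,d\omega\le\sqrt2\,C_g\,|1-q(i)|^{-1/2}\le C.
\end{equation}
Let $\chi(w):=\min\{1,(2-\tau^6|1-w|)_+\}$, which is $\tau^6$-Lipschitz. By \eqref{half}, $\int\chi(q)g\,d\omega\le C\tau^{-3}$. Using \eqref{kok}, we obtain
\[
\frac1N\#\{j:|1-q_j|\le\tau^{-6}\}\le\frac1N\sum_j\chi(q_j)
\le C(\tau^{-3}+\tau^{16}\eta+\tau^6\tau^{-9})\le C\tau^{-3}.
\]
There are at most $\tau^2$ pairs $(s,t)$. Outside a set of $CN/\tau$ indices, \eqref{add} thus gives $\ell_j(t)\ge\ell_j(s)-12\log\tau$ for all integer pairs. Passing to real times costs at most $2K$, and $12\log\tau+2K\le L$.
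\end{proof}

\subsection{A large sieve inequality for M\"obius flows}
The next estimate treats oscillators which still remember their initial phases. Whatever these phases are, their contributions cancel in time average. We use the duality argument familiar from the large sieve \cite{Mo}, carried out in the Dirichlet space of the disc.

\begin{lemma}\label{Lsv}
Suppose that $I\subset[0,\tau]$ is an interval and that $\ell_j\le2L$ on $I$ for all $j$ in a set $S$. Then, for arbitrary points $u_j$ of the unit circle,
\[
\int_I\Big|\frac1N\sum_{j\in S}\big(P^j_t(u_j)-z_j(t)\big)\Big|^2dt\le CL.
\]
\end{lemma}
\begin{proof}
For holomorphic functions $f=\sum f_nw^n$ and $h=\sum h_nw^n$, set
\[
\langle f,h\rangle:=\sum_{n\ge1}nf_n\overline{h_n}=\frac1\pi\int_{|w|<1}f'\,\overline{h'}\,dA.
\]
This form ignores constants, and is unchanged when $f$ and $h$ are precomposed with the same automorphism. Consequently,
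\[
\langle P^j_t,P^j_s\rangle=\langle P^j_{s,t},\mathrm{id}\rangle=(P^j_{s,t})'(0),\qquad s\le t,
\]
and likewise for $M^\omega$ with real $\omega$.

Take $Y\in L^2(I)$ of norm one, and define
\[
\Phi_j:=\int_I\overline{Y(t)}\,\big(P^j_t-z_j(t)\big)\,dt,\qquad
\Phi^\omega:=\int_I\overline{Y(t)}\,M^\omega_{0,t}\,dt.
\]
Applying Lemma \ref{Ls}, then (A1), and then Lemma \ref{Li}, we get
\begin{align}
\frac1N\sum_{j=1}^N\langle\Phi_j,\Phi_j\rangle
&\le\int_\bbr\langle\Phi^\omega,\Phi^\omega\rangle g\,d\omega+C\tau^{-8}
\le C_g\int_\bbr\langle\Phi^\omega,\Phi^\omega\rangle g_0\,d\omega+C\tau^{-8}\notag\\
&\le C_g\int_I\int_I|Y(t)||Y(s)|e^{-|t-s|}\,ds\,dt+C\tau^{-8}\le C.\label{bes}
\end{align}

It remains to evaluate $\Phi_j$ on the circle. For $n\ge1$, the $n$-th Taylor coefficient of $P^j_t$ has modulus $(1-|z_j|^2)|z_j|^{n-1}$. Put $n_0:=\lceil e^{3L}\rceil$. For $j\in S$ and $t\in I$, the moduli with $n>n_0$ sum to at most
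\[
2|z_j|^{n_0}\le2\exp(-n_0e^{-2L}/2)\le2\exp(-e^L/2).
\]
Since $\sum_{n\le n_0}1/n\le5L$, the Cauchy--Schwarz inequality gives
\[
|\Phi_j(u_j)|\le\big(5L\langle\Phi_j,\Phi_j\rangle\big)^{1/2}+2\sqrt\tau\exp(-e^L/2).
\]
By \eqref{bes}, $|N^{-1}\sum_{j\in S}\Phi_j(u_j)|\le C\sqrt L$. We conclude by taking the supremum over $Y$.
\end{proof}

\section{Ott--Antonsen estimate for the coupled system}
In this section, we assume (A1)--(A3) and fix $\theta(0-)$. For a field $H$, we compare the response of the finite population with that of an initially incoherent continuum:
\[
Z_N[H](t):=\frac1N\sum_jP^j_t(e^{i\theta_j(0)}),\qquad
Z_\infty[H](t):=\int_\bbr M^\omega_{0,t}(0)\,g(\omega)\,d\omega.
\]
Their mean distance is denoted by
\[
\mathcal D(H):=\frac1\tau\int_0^\tau\big|Z_N[H]-Z_\infty[H]\big|\,dt.
\]

\begin{proposition}\label{Pf}
For every nonrandom field $H$, we have
\[
\bbp\big(\mathcal D(H)>CL^{-32}\big)\le\exp\big(-N/(2\tau^2)\big).
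\]
\end{proposition}
\begin{proof}
Put $v_j(t):=P^j_t(e^{i\theta_j(0)})-z_j(t)$. By Lemma \ref{Ls}, it suffices to bound the mean of $|N^{-1}\sum_jv_j|$ on $[0,\tau]$. Define
\[
X_j:=\frac1\tau\int_0^\tau\mathbf 1_{\{\ell_j(t)\ge L\}}|v_j(t)|\,dt\in[0,2].
\]
These variables are independent, because $X_j$ depends only on the kicks of the $j$-th oscillator. The maps $P^j_t$ do not involve $\xi_{j,0}$. Conditioning on the later kicks and using (A3) and \eqref{var}, we obtain
\[
\bbe X_j\le\big(2\pi e^{N^a-L}\big)^{1/2}\le1/\tau.
\]
Hoeffding's inequality \cite{Ho} states that an average of $N$ independent variables in $[0,2]$ exceeds its mean by $x$ with probability at most $e^{-Nx^2/2}$. Hence, outside an event of the stated probability,
\begin{equation}\label{X}
\frac1N\sum_jX_j\le\frac2\tau.
\end{equation}

Assume \eqref{X}. Let $\sigma_j$ be the first time at which $\ell_j=2L$, with $\sigma_j=\infty$ if there is none. Divide $[0,\tau]$ into $L^{32}$ intervals of length $L^{68}$. On each such interval $I$, we split the indices into three groups.

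The first group consists of those with $\sigma_j\ge\sup I$. By Lemma \ref{Lsv}, its contribution has mean at most $C(L/L^{68})^{1/2}\le CL^{-32}$ on $I$.

The second group consists of those with $\sigma_j\le\inf I$ which satisfy \eqref{mono}. They have $\ell_j\ge L$ on $I$. By \eqref{X}, these groups together contribute at most $2/\tau$ to the mean on $[0,\tau]$.

Every remaining index either violates \eqref{mono} or has $\sigma_j$ in the interior of $I$. For each $j$, the latter happens on at most one interval. By Lemma \ref{Lm} and $|v_j|\le2$, these indices contribute at most $C/\tau+2L^{-32}$.
\end{proof}

The field $H=KZ$ depends on the kicks, so Proposition \ref{Pf} does not apply to it directly. We remove this dependence by a union bound. The count below is the standard entropy estimate for bounded analytic functions \cite{KT}, applied to the propagators as functions of $\omega$.

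\begin{lemma}\label{Ln}
There is a nonrandom set $\mathcal N$ of at most $\exp(C\tau^7)$ fields with the following property. For each field $H$ there is $H'\in\mathcal N$ such that $|\mathcal D(H)-\mathcal D(H')|\le C/\tau$ for all initial phases and all kicks.
\end{lemma}
\begin{proof}
Divide $[0,\tau]$ into $\tau^3$ steps of length $\tau^{-2}$. Over one step, the flow of \eqref{ric} is the fractional linear action of the fundamental matrix $U(\omega)$ of
\[
\dot y=\frac12\begin{pmatrix}i\omega&H\\ \overline H&-i\omega\end{pmatrix}y.
\]
This matrix is entire in $\omega$, and equals $\mathrm{Id}+O(1/\tau)$ for complex $|\omega|\le2\tau$. Its Taylor coefficients in the variable $\omega/(2\tau)$ are therefore bounded by $2$. For each step, round the coefficients of degree at most $\tau^2$ to precision $2^{-\tau^2}$. This divides all fields into at most $\exp(C\tau^7)$ classes. We let $\mathcal N$ contain one field from each nonempty class.

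Let $H$ and $H'$ be in the same class, and let $\omega\in[-\tau,\tau]$. Their one-step matrices differ by at most $C2^{-\tau^2}$, and so do their one-step maps on the closed disc. By \eqref{ric}, the flow over a time $u$ is $e^{Ku}$-Lipschitz on the closed disc, while kicks are isometries. Solutions with the same initial point and the same kicks thus differ by at most $C\tau^3e^{Kτ}2^{-\tau^2}$ at all grid times. Within a step, each moves by at most $(\tau+K)\tau^{-2}$. Hence they are within $C/\tau$ at all times. Finally, the frequencies outside $[-\tau,\tau]$ have mass at most $C/\tau$, both under $g$ and in the sample.
\end{proof}

\begin{theorem}\label{T1}
Suppose that $K>0$ and that (A1)--(A3) hold. Let $\theta$ solve \eqref{km}--\eqref{kick}, let $n\ge0$ be an integer, and let $z(\omega,t)$ solve
\[
\partial_tz=i\omega z+\frac K2\big(Z-\overline Zz^2\big),\qquad z(\omega,n)=0.
\]
Then, for $N\ge N_0(K,C_g)$ and conditionally on any value of $\theta(n-)$, we have
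\[
\frac1\tau\int_n^{n+\tau}\Big|Z(t)-\int_\bbr z(\omega,t)g(\omega)\,d\omega\Big|\,dt\le CL^{-32}
\]
with probability at least $1-e^{-\sqrt N}$.
\end{theorem}
\begin{proof}
By the Markov property, we may take $n=0$. Proposition \ref{Pf} holds simultaneously for all $H'\in\mathcal N$, outside an event of probability at most
\[
\exp\big(C\tau^7-N/(2\tau^2)\big)\le e^{-\sqrt N},
\]
where we used \eqref{par}. Off this event, Lemma \ref{Ln} gives $\mathcal D(H)\le CL^{-32}$ for every field $H$. We choose $H=KZ$, for which $Z_N[H]=Z$.
\end{proof}

\begin{remark}
The density bound in (A3) was used only for the kicks at time $n$, so the later kicks may vanish. Thus Theorem \ref{T1} with $n=0$ also applies to the noiseless system \eqref{km}. In every cube of initial phases of side $\exp(-N^a)$, its conclusion fails on a set of relative measure at most $e^{-\sqrt N}$.
\end{remark}

\section{Uniform-in-time synchronization estimate}
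In this section, we take $g=g_0$ and $K>2$, and we set $\gamma:=K/2-1>0$.

\subsection{Escape from incoherence}
Theorem \ref{T1} is compatible with $Z\approx0$, and its error can be much larger than the kicks. To detect the instability of incoherence, we therefore estimate the difference of two trajectories.

\begin{lemma}\label{Le}
For every $\theta(0-)$, we have
\[
\bbp\Big(K\int_0^{L^{10}}r(t)\,dt\le L^{-5}\Big)\le\frac1L.
\]
\end{lemma}
\begin{proof}
Call a trajectory \emph{quiet} if it lies in this event, and let $\psi_j(t):=\theta_j(0-)+\omega_jt$. By \eqref{drv}, the lifted phases of a quiet trajectory satisfy
\begin{equation}\label{free}
|\theta_j-\psi_j|\le L^{-5}+(L^{10}+1)\eta\le2L^{-5}\qquad\mbox{on }[0,L^{10}].
\end{equation}

\noindent\textbf{Step 1: choice of a time interval.} Set
\[
W_p(t):=\frac1N\sum_je^{ip\psi_j(t)}\quad(p=1,2),\qquad\varphi(u):=\frac1N\sum_je^{i\omega_ju}.
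\]
By \eqref{kok}, $|\varphi(u)-e^{-|u|}|\le C\tau^{-9}$ for $|u|\le\tau$. For $Y$ of norm one in $L^2(0,L^{10})$, it follows that
\[
\Big|\int\overline YW_p\,dt\Big|^2\le\frac1N\sum_j\Big|\int\overline Ye^{ip\omega_jt}\,dt\Big|^2
=\iint\overline{Y(t)}Y(s)\varphi(p(t-s))\,ds\,dt\le C.
\]
Hence $\int_0^{L^{10}}(|W_1|^2+|W_2|^2)\,dt\le C$. By the pigeonhole principle and the Cauchy--Schwarz inequality, there is a nonrandom integer $n\in[0,L^{10}-L]$ such that
\begin{equation}\label{clean}
\int_n^{n+L}(|W_1|+|W_2|)\,dt\le CL^{-4}.
\end{equation}

\noindent\textbf{Step 2: the difference of two trajectories.} By (A2), we may relabel so that $|\omega_1|\le1$. Fix all kicks except $\xi_{1,n}$. Suppose that two values of this kick, differing by $Nb$, give quiet trajectories $\theta$ and $\theta^*$. We move the origin of time to $n$ and put
\[
d_j:=\theta_j-\theta_j^*,\qquad\|d\|:=\frac1N\sum_j|d_j|,\qquad D:=\frac1N\sum_je^{i\psi_j}d_j,
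\]
together with $m(t):=|b|+\sup_{[0,t]}|D|$. Then $d$ is continuous on $[0,L]$, $d_1(0)=Nb$, and $d_j(0)=0$ for $j\ne1$. The mean value theorem and \eqref{free} give
\[
\dot d_j=\frac KN\sum_kc_{jk}(d_k-d_j),\qquad|c_{jk}-\cos(\psi_k-\psi_j)|\le4L^{-5}.
\]
We rewrite this as
\begin{equation}\label{dj}
\dot d_j=K\re(De^{-i\psi_j})+\beta_j,\qquad\|\beta\|\le K(8L^{-5}+|W_1|)\|d\|.
\end{equation}
Gronwall's lemma and \eqref{clean} yield $\|d(t)\|\le CLm(t)$, and then $\int_0^t\|\beta\|\,ds\le CL^{-3}m(t)$. Now integrate \eqref{dj}, multiply by $e^{i\psi_j(t)}$, and average over $j$ to find
\[
D(t)=be^{i\psi_1(t)}+\frac K2\int_0^t\Big[\varphi(t-s)D(s)+W_2\Big(\frac{t+s}2\Big)\overline{D(s)}\Big]ds+O(L^{-3}m(t)).
\]
By \eqref{clean} and the estimate for $\varphi$, this becomes
\[
D(t)=F(t)+\frac K2\int_0^te^{-(t-s)}D(s)\,ds,\qquad|F(t)-be^{i\psi_1(t)}|\le CL^{-3}m(t).
\]
The solution of this Volterra equation is
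\begin{equation}\label{res}
D(t)=F(t)+\frac K2\int_0^te^{\gamma(t-s)}F(s)\,ds.
\end{equation}

\noindent\textbf{Step 3: exponential separation.} Let $\mu:=\sup_{t\le L}e^{-\gamma t}m(t)$. Formula \eqref{res} gives $\mu\le C|b|+CL^{-2}\mu$, and so $\mu\le C|b|$. Since $|\gamma-i\omega_1|\le\gamma+1=K/2$, we have
\[
\Big|\frac K2\int_0^Le^{\gamma(L-s)}e^{i\psi_1(s)}\,ds\Big|
=\frac K2\,\frac{|e^{\gamma L}-e^{i\omega_1L}|}{|\gamma-i\omega_1|}\ge e^{\gamma L}-1.
\]
Using \eqref{res} once more, we get
\[
|D(L)|\ge|b|\big(e^{\gamma L}-2-CL^{-2}e^{\gamma L}\big)\ge\tfrac12|b|e^{\gamma L}.
\]
On the other hand, $|D(L)|\le1$ by \eqref{free}. The values of $\xi_{1,n}$ which give a quiet trajectory therefore form a set of diameter at most $2Ne^{-\gamma L}$. By (A3), this set has probability at most $2N\exp(N^a-\gamma L)\le1/L$. Integrating over the other kicks finishes the proof.
\end{proof}

\subsection{Convergence to Kuramoto's value}
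We now combine the closure estimate with Lemma \ref{Le}.

\begin{theorem}\label{T2}
Suppose that $g=g_0$, $K>2$, and that (A2)--(A3) hold with $a=10^{-5}$. There are $C$ and $N_0$, depending only on $K$, such that for $N\ge N_0$ and every initial configuration, the solution of \eqref{km}--\eqref{kick} satisfies
\begin{align*}
&(i)\quad\bbe\,\frac1T\int_{t_0}^{t_0+T}|r(t)-r_K|\,dt\le CN^{-2a}\qquad\mbox{for all }t_0\ge0,\ T\ge N^{1/100},\\
&(ii)\quad\limsup_{T\to\infty}\frac1T\int_0^T|r(t)-r_K|\,dt\le CN^{-2a}\qquad\mbox{almost surely}.
\end{align*}
\end{theorem}
\begin{proof}
We first show that, for every $\theta(0-)$,
\begin{equation}\label{win}
\bbe\,\frac1\tau\int_0^\tau|r-r_K|\,dt\le\frac CL.
\end{equation}
Take $H=KZ$, and set
\[
\zeta(t):=Z_\infty[H](t)=M^i_{0,t}(0),\qquad\rho:=|\zeta|,\qquad\varepsilon:=|Z-\zeta|.
\]
Theorem \ref{T1} and $\varepsilon\le2$ give
\begin{equation}\label{eps}
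\bbe\int_0^\tau\varepsilon\,dt\le C\tau L^{-32}.
\end{equation}
Since $\zeta$ solves \eqref{ric} with $\omega=i$, the Lipschitz function $\rho$ satisfies
\begin{equation}\label{rho}
\Big|\dot\rho-\frac K2\rho\,(r_K^2-\rho^2)\Big|\le K\varepsilon\qquad\mbox{almost everywhere}.
\end{equation}

Divide $[0,\tau]$ into intervals $I=[n,n+L^{11}]$. We call $I$ \emph{regular} if
\[
\int_I\varepsilon\,dt\le L^{-20}\qquad\mbox{and}\qquad K\int_n^{n+L^{10}}r\,dt>L^{-5}.
\]
By \eqref{eps} and Markov's inequality, the expected fraction of intervals violating the first condition is at most $CL^{-32}L^{11}L^{20}=C/L$. By Lemma \ref{Le} and the Markov property, each interval violates the second with probability at most $1/L$.

Let $I$ be regular. The two conditions imply that $\rho(t_1)\ge L^{-16}$ for some $t_1\in[n,n+L^{10}]$. The drift in \eqref{rho} is nonnegative for $\rho\le r_K$, and the error integrates to at most $KL^{-20}$. Hence $\rho\ge L^{-16}/2$ on $I':=[t_1,n+L^{11}]$. On this interval, $V:=|\log(\rho/r_K)|$ satisfies
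\[
\dot V\le-\frac K2\,|r_K^2-\rho^2|+2KL^{16}\varepsilon\quad\mbox{a.e.},\qquad V(t_1)\le C\log L.
\]
Integration gives $\int_{I'}|\rho-r_K|\,dt\le C\log L$. As $|r-\rho|\le\varepsilon$, we conclude that
\[
\frac1{|I|}\int_I|r-r_K|\,dt\le\frac{L^{10}+C\log L+L^{-20}}{L^{11}}\le\frac CL.
\]
On the other intervals we use $|r-r_K|\le1$. This proves \eqref{win}.

Let $A_k\in[0,1]$ be the mean of $|r-r_K|$ on $[k\tau,(k+1)\tau]$. Let $\mathcal F_k$ be the $\sigma$-field generated by the kicks strictly before time $k\tau$. Since \eqref{win} is uniform in the initial configuration,
\[
\bbe[A_k\mid\mathcal F_k]\le C/L\le CN^{-2a}\qquad\mbox{for all }k\ge0.
\]
An interval of length $T\ge\tau$ is covered by at most $3T/\tau$ of these windows, so (i) follows from \eqref{par}. Finally, $A_k$ is $\mathcal F_{k+1}$-measurable, and thus $A_k-\bbe[A_k\mid\mathcal F_k]$ is a bounded sequence of martingale differences. Its averages tend to zero almost surely, which gives (ii).
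\end{proof}

\begin{remark}\label{R2}
Theorem \ref{T2} is false if all kicks vanish. For even $N$, take $N/2$ equally spaced quantiles of $g_0$, use each twice, and give the two oscillators of each pair opposite phases. Then (A2) holds, but $\theta_j(t)=\theta_j(0)+\omega_jt$ solves \eqref{km} with $r\equiv0$. Whether the noiseless system satisfies \eqref{main} for most frequencies and almost every initial configuration is not decided here.
\end{remark}

\end{document}
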